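# Formal Reasoning about Almost-Sure Reachability under Nondeterminism

Claude

*Autonomous unpublished manuscript*

**Abstract.** Labbadi, Majumdar, Sathiyanarayana and Soudjani recently gave a sound and complete proof rule for almost-sure reachability in Markov processes on general state spaces. Their rule uses a supermartingale and a variant, covers one initial state at a time, and does not allow nondeterminism. We give a rule that is sound and complete for every Borel Markov decision process and every Borel set of initial states, with no finiteness or continuity assumption on the adversary. Its certificate is a Borel supermartingale indexed by an ordinal counter.

We also determine how large the counter must be. For bounded nondeterminism and a given initial distribution no counter is needed, and a single function satisfying one inequality suffices. This strengthens the earlier theorem even for Markov processes. To cover all initial states at once, a natural-number counter is sufficient and can be necessary, and the earlier rule is incomplete for this task. For unbounded nondeterminism, no fixed countable ordinal suffices. Finally, we extend the rule to stochastic games on Borel spaces, and obtain memoryless almost-surely winning controllers against bounded adversaries.

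## 1 Introduction

Many stability questions about computer systems ask whether a set of good states is reached with probability one. A backlog should clear, a retry loop should stop, and a protocol should converge. Models of such systems sample from continuous distributions. They also leave some choices open, such as the order of simultaneous events, the size of a burst, or the length of a delay. A guarantee should hold however these choices are made, and often from whichever state the system starts in.

Complete proof rules are known for two parts of this problem. Majumdar and Sathiyanarayana [14] treat countable state spaces with finitely branching nondeterminism. Labbadi et al. [11] treat general state spaces without nondeterminism, from one initial state. Later work uses the rule of [11] with an initial distribution in place of the initial state [9]. We know of no complete rule that combines general state spaces with nondeterminism.

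We give such a rule. It equips a supermartingale with a counter that exists only in the proof and ranges over a countable ordinal, the *height* of the certificate. Steps that lower the counter are free. Every other step must be paid for by an expected decrease of the supermartingale.

Completeness has two obstacles. An adversary with infinitely many choices can delay success beyond any fixed horizon, so finite-horizon probabilities carry too little information. Moreover, optimizing over a continuum of choices destroys Borel measurability. We handle the first obstacle by ranking a well-founded relation on distributions, and the second by a reflection argument.

Our contributions are the following.

1. **A complete rule for arbitrary nondeterminism.** The rule is sound and complete for all Borel Markov decision processes and all Borel sets of initial states (Theorem 1).
2. **One function for bounded nondeterminism.** On any measurable state space, almost-sure reachability from a distribution is equivalent to a single drift inequality (Theorem 2). The completeness theorem of [11] follows, with the variant equal to the supermartingale (Corollary 3).
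3. **Games.** The rule stays complete when a controller plays against a bounded or countable adversary (Theorem 4).
4. **Optimal heights.** The heights in the table below cannot be lowered (Theorems 5 and 6).

| Nondeterminism | One initial distribution | A set of initial states |
|---|---|---|
| none or bounded | $1$ | $\omega$ |
| arbitrary | countable, with no fixed bound | countable, with no fixed bound |

As in [11], completeness means that measurable certificates exist. We make no claim about expressing them in an assertion language.

## 2 Reasoning about Models with an Adversary

**A Queue with Adversarial Batches.** A critically loaded server holds $m$ jobs. While $m\ge1$, the backlog moves to $m+1$ or $m-1$ with equal probability. At $m=0$, the session ends with probability $1/2$. Otherwise an adversary submits a batch of any size $b\ge1$. We want to prove that the session ends almost surely.

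**A Supermartingale with a Counter.** The function $\sqrt m$ decreases in expectation while the queue drains, but the adversary can raise it without bound. We therefore let the proof remember the size $k$ of the last batch, and measure the backlog by $\sqrt{m/k}$. Before the batch size is known, the counter holds the value $\omega$. Replacing $\omega$ by $k$ lowers the counter and costs nothing. Resetting it to $\omega$ is paid for by the chance that the session ends. Example 1 completes this proof.

## 3 Markov Decision Processes

A *Markov decision process* (MDP) consists of a measurable state space $X$, a nonempty measurable action space $B$, a stochastic kernel $P(\cdot\mid x,b)$ on $X$, and a measurable set $\mathsf{Goal}\subseteq X$. We write
$$P_bg(x)=\int g(y)\,P(dy\mid x,b).$$
A *scheduler* chooses each action measurably, and possibly at random, from the history so far. Together with an initial distribution $\mu$, it induces a law $\mathbb P_\mu$ on runs $x_0,x_1,\dots$. Let $\sigma=\inf\{t:x_t\in\mathsf{Goal}\}$. The MDP *reaches $\mathsf{Goal}$ almost surely from $\mu$* if $\mathbb P_\mu(\sigma<\infty)=1$ under every scheduler. We identify a state with its point mass.

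We consider two classes.

- An MDP is **Borel** if $X$ and $B$ are standard Borel spaces.
- An MDP is **bounded** if $B$ is a compact metric space and $b\mapsto P(E\mid x,b)$ is continuous for every state $x$ and measurable set $E$. Here $X$ is an arbitrary measurable space.

Markov processes are bounded, as are MDPs with finite $B$. So are MDPs with a finite, measurably varying number $n(x)$ of choices: take $B=\mathbb N\cup\{\infty\}$ and let all actions $b\ge n(x)$ behave alike.

The discrete-event systems of [11] are Markov processes. They remain bounded if an adversary orders simultaneous events. They are Borel, though in general not bounded, if an adversary picks delays from an interval.

## 4 Proof Rules for Almost-Sure Reachability

### 4.1 The General Rule

We identify an ordinal $\kappa$ with the set of smaller ordinals, and write $V_\alpha(x)$ for $V(x,\alpha)$.

> **Proof Rule 4.1 (Almost-Sure Reachability for MDPs).** Find
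>
> 1. a countable ordinal $\kappa\ge1$, the *height*,
> 2. a measurable *supermartingale* $V:X\times\kappa\to[0,\infty]$,
> 3. a measurable *counter update* $u:X\times\kappa\to\kappa$, and
> 4. non-increasing functions $\varphi_\alpha:[0,\infty)\to(0,\infty)$ for $\alpha<\kappa$,
>
> such that, whenever $x\notin\mathsf{Goal}$, $V_\alpha(x)<\infty$ and $\beta=u(x,\alpha)$, every $b\in B$ satisfies
> $$P_bV_\beta(x)\ \le\ V_\alpha(x)-\begin{cases}0&\text{if }\beta<\alpha,\\ \varphi_\alpha(V_\alpha(x))&\text{if }\beta=\alpha,\\ 1&\text{if }\beta>\alpha.\end{cases}\tag{D}$$
> Then $\mathsf{Goal}$ is reached almost surely from every state of $\mathsf{Inv}=\{x: V_\alpha(x)<\infty\text{ for some }\alpha\}$.

We call such a tuple a *certificate*, and call the term subtracted in (D) the *charge*.

**Theorem 1.** *Rule 4.1 is sound for every MDP. It is complete for every Borel MDP, in both of the following senses.*

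*(a) If $\mathsf{Goal}$ is reached almost surely from every state of a Borel set $\mathsf{Init}$, then some certificate has $\mathsf{Init}\subseteq\mathsf{Inv}$.*

*(b) If $\mathsf{Goal}$ is reached almost surely from a distribution $\mu$, then some certificate has $\mu(\mathsf{Inv})=1$.*

*Proof Discussion.* The total charge along a run is almost surely finite. So the counter rises finitely often and is eventually constant. From then on the charges are bounded away from zero, and the run must reach $\mathsf{Goal}$.

For completeness, we iterate the worst-case probability of avoiding $\mathsf{Goal}$ transfinitely, and show that it vanishes on $\mathsf{Init}$ at one countable stage. The iterates need not be Borel, so we replace them by Borel majorants that obey the same inequalities. The counter runs down through these majorants and is reset at zero. Appendices A.1 and A.3 give the proofs.

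**Example 1.** For the queue of Section 2, take height $\omega+1$. Let $V=0$ once the session has ended, and otherwise let
$$V(m,0)=\infty,\qquad V(m,k)=3+\sqrt{m/k}\quad(1\le k<\omega),\qquad V(m,\omega)=4 .$$

- At $m=0$, set the counter to $\omega$. The expected next value is $2$ for every batch size, which covers a charge of $1$. Take $\varphi_0=\varphi_\omega\equiv1$.
- At $(m,\omega)$ with $m\ge1$, lower the counter to $m$. By concavity, the expected next value is at most $4$.
- At $(m,k)$ with $m\ge1$, keep the counter. The expected decrease is at least $\frac18k^{-1/2}(m+1)^{-3/2}$. Since $V\le r$ implies $m\le kr^2$, we can take $\varphi_k(r)=\frac18k^{-1/2}(kr^2+1)^{-3/2}$. ∎

### 4.2 Bounded Nondeterminism

At height $1$ the counter disappears, and (D) becomes
$$P_bV(x)\le V(x)-\varphi(V(x))\qquad\text{for all }b\in B\text{ and all }x\notin\mathsf{Goal}\text{ with }V(x)<\infty. \tag{D1}$$

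**Theorem 2.** *Consider a bounded MDP.*

*(a) $\mathsf{Goal}$ is reached almost surely from $\mu$ if and only if there is a certificate of height $1$ with $\int V\,d\mu<\infty$. The function $V$ can be chosen to vanish exactly on $\mathsf{Goal}$.*

*(b) There is a certificate of height $\omega$ whose set $\mathsf{Inv}$ consists exactly of the states from which $\mathsf{Goal}$ is reached almost surely.*

*Proof Discussion.* Let $q_n$ be the worst-case probability of avoiding $\mathsf{Goal}$ for $n$ steps. For (a), we take $V=\sum_nc_nq_n$ with slowly decreasing weights. A bound on $V(x)$ forces $q_n(x)$ to fall from $1$ to $1/2$ within a bounded time, and this fall supplies the drift. The argument, in Appendix A.2, needs neither irreducibility nor petite sets.

We compare this with the rule of [11], which we call the *drift–variant rule*. For a Markov process it asks for the following data:

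- measurable sets $\mathsf{Goal}\subseteq T\subseteq\mathsf{Inv}$, where $\mathsf{Inv}$ contains the initial state and is almost surely not left in a step from $\mathsf{Inv}\setminus\mathsf{Goal}$;
- finite measurable functions $V,U\ge0$ that vanish exactly on $T$ and on $\mathsf{Goal}$, respectively;
- positive functions $H,d,\varepsilon$.

It requires $PV\le V$ on $\mathsf{Inv}\setminus T$, and that $V\le r$ imply $U\le H(r)$ on $\mathsf{Inv}$. It also requires that, from each $x\in\mathsf{Inv}\setminus\mathsf{Goal}$ with $U(x)\le r$, the variant $U$ drop by at least $d(r)$ with probability at least $\varepsilon(r)$.

**Corollary 3.** *The drift–variant rule remains complete if one requires $U=V$ and $T=\mathsf{Goal}$. In this form, with its conditions imposed for every action, it is complete for all bounded MDPs.*

*Proof.* Take $V$ from Theorem 2(a), let $\mathsf{Inv}=\{V<\infty\}$, and redefine $V=1$ outside $\mathsf{Inv}$. Condition (D1) gives invariance and the supermartingale inequality. Let $x\in\mathsf{Inv}\setminus\mathsf{Goal}$ and $v=V(x)\le r$. Then $\varphi(r)\le\varphi(v)\le v$. By Markov's inequality, under every action,
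$$\mathbb P\big(V(x_1)\le v-\varphi(r)/2\big)\ \ge\ 1-\frac{v-\varphi(r)}{v-\varphi(r)/2}\ \ge\ \frac{\varphi(r)}{2r}.$$
Take $H(r)=r+1$, $d(r)=\varphi(r)/2$ and $\varepsilon(r)=\varphi(r)/(2r+2)$. ∎

### 4.3 Games

A *game* has standard Borel spaces $X,A,B$, a Borel kernel $P(\cdot\mid x,a,b)$, and a Borel set $\mathsf{Goal}$. In each round a controller picks $a\in A$, and then the adversary picks $b\in B$. Simultaneous moves are covered by letting $A$ consist of mixed actions. The game is *bounded* if $B$ is compact metric and every map $b\mapsto P(E\mid x,a,b)$ is continuous.

A *strategy* is a Borel map $\pi$ from the space $X^+$ of nonempty finite state sequences to $A$. It induces a Borel MDP on $X^+$. This MDP moves from $h$ to $hy$, where $y\sim P(\cdot\mid\mathrm{last}(h),\pi(h),b)$, and its goal is $\{h:\mathrm{last}(h)\in\mathsf{Goal}\}$. The strategy *wins from $\mu$* if this MDP reaches its goal almost surely from $\mu$, viewed as a distribution on sequences of length one.

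A *game certificate* has the data of Rule 4.1 and a Borel map $f:X\times\kappa\to A$. It must satisfy (D) with the kernel $P(\cdot\mid x,f(x,\alpha),b)$.

**Theorem 4.** *Consider a game that is bounded or has countable $B$. The controller has a strategy that wins from $\mu$ if and only if some game certificate has $\mu(\mathsf{Inv})=1$. For a bounded game the height can be taken to be $1$, so the controller then has a memoryless Borel strategy that wins from $\mu$.*

*Proof Discussion.* We certify a winning strategy on $X^+$, and take the infimum of the certificate over all histories that end in a given state. Condition (D) survives this operation up to a small loss. Appendix A.4 gives the proof.

## 5 Case Studies: Lower Bounds on the Height

### 5.1 Proving Reachability from Every State

The case studies of [11] ask for reachability from any initial configuration, whereas the completeness theorem there fixes one initial state. The following Markov process shows that the difference matters. Its states are the pairs $(x,p)\in(0,1]\times(0,1)$ and one goal state. One step executes

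```
if x <= 1/2 then x := 2x
else with probability p: go to Goal
     otherwise:          x := 2x - 1
```

**Theorem 5.** *This process reaches $\mathsf{Goal}$ almost surely from every state. However, neither a certificate of finite height nor a certificate of the drift–variant rule has all states in $\mathsf{Inv}$.*

*Proof.* Write $x=\sum_{k\ge1}2^{-n_k}$ with $1\le n_1<n_2<\cdots$. The coin is tossed exactly in steps $n_1,n_2,\dots$. Hence $\mathbb P_{(x,p)}(\sigma>n_k)=(1-p)^k$, which proves the first claim.

Fix $p$, and let $t_1,t_2,\dots$ be functions on $\mathbb N$ that tend to $0$. Choose $n_1<n_2<\cdots$ with $t_k(n_k)<(1-p)^k$. The resulting $x$ has the following property:

$(\ast)$ There is no $k$ such that $\mathbb P_{(x,p)}(\sigma>n)\le t_k(n)$ for all $n$.

By Lemma 7 below, a certificate of finite height gives such a bound $t_k$ on the set $\{\min_\alpha V_\alpha\le k\}$. These sets cover $\mathsf{Inv}$, so by $(\ast)$ some state lies outside $\mathsf{Inv}$.

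Now suppose a drift–variant certificate covers all states. We may assume $\varepsilon\le1$. For $r\ge0$, put
$$R=H(r),\qquad N(r)=\lceil R/d(R)\rceil,\qquad \eta(r)=\varepsilon(R)^{N(r)}.$$
From a state with $V\le r$, at most $N(r)$ consecutive drops of $U$ lead to $\mathsf{Goal}$. So $\mathsf{Goal}$ is reached within $N(r)$ steps with probability at least $\eta(r)$, as observed in [11].

Fix $p<\eta(0)/N(0)$. From $(x,p)$, the probability of reaching $\mathsf{Goal}$ within $N(0)$ steps is at most $N(0)p<\eta(0)$. Hence no state $(x,p)$ lies in $T$, and $V$ is a supermartingale along runs from these states until $\mathsf{Goal}$ is reached. If $V(x,p)\le k$, the maximal inequality and the Markov property give
$$\mathbb P_{(x,p)}(\sigma>n)\le t_k(n):=\inf_{r\ge1}\Big(\frac kr+(1-\eta(r))^{\lfloor n/N(r)\rfloor}\Big).$$
Each $t_k$ tends to $0$, and $V$ is finite everywhere. This contradicts $(\ast)$. ∎

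### 5.2 Unbounded Choice

The next result adapts the classical argument for countable nondeterminism [4].

**Theorem 6.** *For every countable ordinal $\kappa\ge1$, there is an MDP with countably many states and actions, and a state from which all runs reach $\mathsf{Goal}$, such that no certificate of height $\kappa$ has that state in $\mathsf{Inv}$.*

*Proof.* Let $\lambda=\omega\cdot\kappa\cdot\omega$, $X=B=\{\xi:\xi\le\lambda\}$ and $\mathsf{Goal}=\{0\}$. Action $b$ moves from $\xi$ to $b$ if $b<\xi$, and to $0$ otherwise. Every run reaches $0$.

Suppose that $V(\lambda,\alpha_0)=r<\infty$ in a certificate of height $\kappa$. To each pair $(\xi,\alpha)$ with $V_\alpha(\xi)\le r$, assign the triple
$$\big(\lfloor V_\alpha(\xi)\rfloor,\ \alpha,\ \lfloor V_\alpha(\xi)/\varphi_\alpha(r)\rfloor\big).$$
In the lexicographic order, these triples embed in the ordinal $\omega\cdot\kappa\cdot(\lfloor r\rfloor+1)<\lambda$. In each of the three cases of (D), a step keeps $V\le r$ and strictly lowers the triple.

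Every $\xi<\lambda$ is a successor of the state $\lambda$, so every state has a triple. Map each state to its least triple. This map is strictly increasing from $\lambda+1$ into a smaller ordinal, which is impossible. ∎

## 6 Related Work

**Complete rules for reachability.** The closest work is [11], whose theorem is the case of Corollary 3 without nondeterminism, before the requirement $U=V$ is added. McIver, Morgan, Kaminski and Katoen [15] introduced a rule in which one function serves as both supermartingale and variant. It was proved complete in [14] for discrete programs with finite branching. Corollary 3 extends that conclusion to general state spaces. Summing supermartingales that become small at the initial state goes back to Mertens, Samuel-Cahn and Zamir [16], and is used in [11, 14]. Complete certificates for $\omega$-regular properties of countable Markov chains [1] and for stochastic differential equations [9] build on these rules, and concern systems without an adversary.

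**Ordinals and counters.** Apt and Plotkin [4] showed that countable nondeterminism calls for ordinal variants. In probabilistic verification, ordinals appear in a rule for positive almost-sure termination [13] and in step-indexed models of countable choice [3]. Our counter is related to lexicographic ranking supermartingales [2] and to distribution-valued ranking functions [20]. Theorem 2(b) is a one-step form of the state-dependent drift criteria of [17].

**Measurable gambling.** Transfinite iteration for staying in a set forever comes from gambling theory [6, 12, 19]. In particular, Maitra, Purves and Sudderth [12] characterize the optimal probability of staying in a Borel set through Borel stop rules. Lemma 9 belongs to this line of results, and we prove it directly in the form we need. Theorem 1 turns it into one-step inequalities between Borel functions of a state and a counter.

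**Memoryless strategies.** For one player, good stationary strategies go back to Ornstein [18], and to Frid [7] on Borel spaces. Kiefer, Mayr, Shirmohammadi and Totzke [10] study countable games. There, memoryless strategies suffice for almost-sure reachability when action sets are finite, while infinite memory can be necessary against an infinitely branching adversary. Theorem 4 extends the positive result to Borel state spaces, arbitrary controller actions and compact adversaries.

## 7 Conclusion

One drift inequality with an ordinal counter characterizes almost-sure reachability in all Borel MDPs. The counter can be dropped for bounded nondeterminism and a given initial distribution, but not in general once either restriction is lifted. For games whose adversary is neither bounded nor countable, our construction gives only universally measurable certificates. Relative completeness for a concrete assertion language is not addressed here.

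## Appendix A. Soundness and Completeness Proofs

### A.1 Soundness

Fix a certificate, a scheduler, and a pair $(x_0,\alpha_0)$ at which $V$ is finite. Define
$$\alpha_{t+1}=u(x_t,\alpha_t),\qquad M_t=V(x_{t\wedge\sigma},\alpha_{t\wedge\sigma}).$$
Let $C_t$ be the charge at $(x_t,\alpha_t)$ if $t<\sigma$ and $M_t<\infty$, and let $C_t=0$ otherwise. Let $\mathcal F_t$ be generated by the history up to $x_t$.

Since (D) holds for every action, $\mathbb E[M_{t+1}\mid\mathcal F_t]\le M_t-C_t$. So $M$ is a non-negative supermartingale, and
$$\mathbb E\sum_tC_t\le M_0,\qquad \mathbb P\Big(\sup_tM_t>r\Big)\le M_0/r\quad(r>0).\tag{1}$$
Thus $\sum_tC_t$ and $R=\sup_tM_t$ are almost surely finite.

Suppose both are finite on a run with $\sigma=\infty$. Each increase of the counter is charged $1$, so there are finitely many increases. By well-foundedness, the counter is eventually equal to some $\alpha$. From then on $C_t\ge\varphi_\alpha(R)>0$, a contradiction. Hence $\mathbb P(\sigma=\infty)=0$. Integrating over $x_0$ gives soundness from every $\mu$ with $\mu(\mathsf{Inv})=1$. ∎

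**Lemma 7.** *Given a certificate of finite height and $k\ge1$, there is a function $t_k$ tending to $0$ such that $\mathbb P_x(\sigma>n)\le t_k(n)$ for all $n$, all schedulers, and all $x$ with $\min_\alpha V_\alpha(x)\le k$.*

*Proof.* Let $\varphi=\min(1,\varphi_0,\dots,\varphi_{\kappa-1})$. Any $\kappa$ consecutive steps include one that does not lower the counter. So if $\sigma>\kappa j$ and $\sup_tM_t\le r$, then $\sum_tC_t\ge j\varphi(r)$. By (1),
$$\mathbb P_x(\sigma>\kappa j)\le \frac kr+\frac k{j\varphi(r)} .$$
For $n\ge\kappa$, let $t_k(n)$ be the infimum of this bound over $r>0$, with $j=\lfloor n/\kappa\rfloor$. For $n<\kappa$, let $t_k(n)=1$. ∎

### A.2 Completeness under Bounded Nondeterminism

Here and in Appendix A.3 we use
$$q_0=\mathbf 1_{X\setminus\mathsf{Goal}},\qquad Lg=q_0\cdot\sup_{b\in B}P_bg .$$
The operator $L$ is monotone, and $Lg\le q_0$ whenever $0\le g\le1$.

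Let the MDP be bounded, and fix an enumerated countable dense set $D\subseteq B$. If $g$ is bounded and measurable, then $b\mapsto P_bg(x)$ is continuous, by uniform approximation with simple functions. So the supremum may be taken over $D$, and $Lg$ is measurable. The functions $q_{n+1}=Lq_n$ decrease to a measurable limit $q$.

**Lemma 8.** *We have $Lq=q$. If $\mathsf{Goal}$ is reached almost surely from $\mu$, then $\int q\,d\mu=0$.*

*Proof.* For fixed $x$, the continuous functions $b\mapsto P_bq_n(x)$ decrease to the continuous function $b\mapsto P_bq(x)$. By Dini's theorem the convergence is uniform. Hence $Lq=\lim_nLq_n=q$.

Given $\epsilon>0$, let the scheduler choose, at each time $t<\sigma$, the first $b\in D$ with $P_bq(x_t)\ge q(x_t)-\epsilon2^{-t-1}$. Since $q\le q_0$,
$$\mathbb P_\mu(\sigma>t)\ \ge\ \mathbb E_\mu\, q(x_{t\wedge\sigma})\ \ge\ \int q\,d\mu-\epsilon .$$
Let $t\to\infty$ and then $\epsilon\to0$. ∎

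**Proof of Theorem 2(a).** One direction is soundness. For the other, Lemma 8 gives $a_n:=\int q_n\,d\mu\to0$. For each $k\ge1$, choose $N_k\ge2^k$ with $N_k^{-1}\sum_{n<N_k}a_n\le2^{-k}$. Put
$$c_n=\sum_{k:\,N_k>n}\frac1{N_k},\qquad V=\sum_{n\ge0}c_nq_n .$$
The weights $c_n$ are finite, positive and non-increasing. Exchanging sums gives $\sum_nc_n=\infty$ and $\int V\,d\mu\le1$. The function $V$ is zero on $\mathsf{Goal}$ and at least $c_0$ elsewhere.

Let $N(r)$ be the least $N$ with $c_0+\dots+c_N>2r$, and put $\varphi(r)=c_{N(r)}/2$. This function is positive and non-increasing.

Take $x\notin\mathsf{Goal}$ with $r=V(x)<\infty$, and let $N=N(r)$. From $r\ge(c_0+\dots+c_N)\,q_N(x)$ we get $q_N(x)\le1/2$. For every $b$ we have $P_bq_n(x)\le q_{n+1}(x)$, and therefore
$$V(x)-P_bV(x)\ \ge\ \sum_{n<N}c_n\big(q_n(x)-q_{n+1}(x)\big)\ \ge\ c_N\big(1-q_N(x)\big)\ \ge\ \varphi(r).$$
This is (D1). ∎

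**Proof of Theorem 2(b).** Let $I=\{q=0\}$. By Lemma 8, $I$ contains every state from which $\mathsf{Goal}$ is reached almost surely. Also $P(I\mid x,b)=1$ for all $x\in I\setminus\mathsf{Goal}$ and all $b$.

Put $V_n=2q_n$ on $I$, $V_n=\infty$ off $I$, and $\varphi_n\equiv1$. Let $u(x,n+1)=n$. For $x\in I$, let $u(x,0)$ be the least $n$ with $q_{n+1}(x)\le1/2$, and let $u(x,0)=0$ otherwise.

For $x\in I\setminus\mathsf{Goal}$ we have $P_bV_n(x)\le2q_{n+1}(x)$. This gives (D) at counter $n+1$. For $n=u(x,0)$ the right side is at most $1=V_0(x)-1$, which gives (D) at counter $0$. So we have a certificate with $\mathsf{Inv}=I$, and soundness completes the proof. ∎

### A.3 Completeness for Borel MDPs

A function $g$ is *upper semianalytic* if every set $\{g>c\}$ is analytic, and *lower semianalytic* if $-g$ is upper semianalytic. We use four standard facts about standard Borel spaces.

- **(F1)** [5, Lemma 7.30 and Propositions 7.47, 7.48, 7.50] Upper semianalytic functions are universally measurable. They are closed under countable infima, substitution of Borel maps, integration against Borel kernels, and suprema over the sections of a Borel set. For functions bounded above and any $\delta>0$, such a supremum over nonempty sections is attained within $\delta$ by a universally measurable selector. The dual statements hold for lower semianalytic functions.
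- **(F2)** [8, Theorem 31.1] An analytic well-founded relation has countable rank.
- **(F3)** [8, Theorem 28.5] Countably many analytic sets with empty intersection have Borel supersets with empty intersection.
- **(F4)** [8, Theorem 35.10, in its dual form] Let $\mathcal Q$ be a property of subsets of $Z$. Suppose that $\{y:\mathcal Q(E_y)\text{ fails}\}$ is analytic for every Polish space $Y$ and every analytic $E\subseteq Y\times Z$. Then each analytic set with property $\mathcal Q$ has a Borel superset with property $\mathcal Q$.

Assume the hypothesis of Theorem 1(a). We may make the goal states absorbing, since this affects neither $\sigma$ nor (D). For countable ordinals $\alpha>0$, define
$$q_\alpha=\inf_{\beta<\alpha}Lq_\beta .$$
Each $q_\alpha$ is upper semianalytic by (F1), and $q_\alpha\le q_0$.

**Lemma 9.** *There is a countable ordinal $\theta$ such that $q_\theta=0$ on $\mathsf{Init}$.*

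*Proof.* For distributions $\nu,\nu'$ on $X$, write $\nu\to\nu'$ if some distribution $\lambda$ on $X\times B$ has first marginal $\nu$ and satisfies $\nu'=\int P(\cdot\mid x,b)\,d\lambda$. This relation is a Borel image of the space of all $\lambda$, so it is analytic.

Let $\mathcal R$ be the set of distributions reachable in finitely many $\to$-steps, possibly none, from point masses on $\mathsf{Init}$. For $\epsilon>0$, let
$$\mathcal R_\epsilon=\{\nu\in\mathcal R:\nu(X\setminus\mathsf{Goal})>\epsilon\}.$$
Both sets are analytic.

There is no infinite $\to$-path within $\mathcal R_\epsilon$. Otherwise we obtain a path $\nu_0\to\nu_1\to\cdots$ that starts at a point mass on $\mathsf{Init}$ and eventually stays in $\mathcal R_\epsilon$. Disintegrate the witness of step $t$ as $\nu_t(dx)\,s_t(db\mid x)$. Under the scheduler $(s_t)$, the state $x_t$ has law $\nu_t$. Since $\mathsf{Goal}$ is absorbing, $\mathbb P(\sigma=\infty)\ge\epsilon$, contrary to the hypothesis.

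So $\mathcal R_\epsilon$ carries the rank function
$$\rho(\nu)=\sup\{\rho(\nu')+1:\nu\to\nu',\ \nu'\in\mathcal R_\epsilon\}.$$
By (F2), all its values lie below some countable ordinal $\theta_\epsilon$. We show by induction on $\alpha$ that
$$\nu\in\mathcal R\ \text{ and }\int q_\alpha\,d\nu>\epsilon\quad\Longrightarrow\quad\nu\in\mathcal R_\epsilon\ \text{ and }\ \rho(\nu)\ge\alpha .$$

Membership follows from $q_\alpha\le q_0$. Let $\beta<\alpha$, so that $\int Lq_\beta\,d\nu>\epsilon$. By (F1), there is a universally measurable $s:X\to B$ with $\int P_{s(x)}q_\beta(x)\,\nu(dx)>\epsilon$. The law of $(x,s(x))$ under $\nu$ witnesses a step $\nu\to\nu'$ with $\int q_\beta\,d\nu'>\epsilon$. By induction, $\nu'\in\mathcal R_\epsilon$ and $\rho(\nu')\ge\beta$. Thus $\rho(\nu)>\beta$ for every $\beta<\alpha$, as required.

Take $\theta=\sup_{k\ge1}\theta_{1/k}$. Applied to point masses, the implication gives $q_\theta\le1/k$ on $\mathsf{Init}$ for every $k$. ∎

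We next replace the functions $q_\alpha$ by Borel functions. In the following two lemmas, all functions take values in $[0,1]$.

**Lemma 10.** *Let $\alpha>0$ be countable and let $w\ge q_\alpha$ be Borel. There are Borel functions $w_\beta\ge q_\beta$, for $\beta<\alpha$, such that $\inf_{\beta<\alpha}Lw_\beta\le w$.*

*Proof.* Let $Z=\alpha\times X\times[0,1]$. For an analytic set $E\subseteq Z$, let $g^E_\beta(x)$ be the Lebesgue measure of $\{r:(\beta,x,r)\in E\}$. Say that a set has property $\mathcal Q$ if it is analytic and $\inf_{\beta<\alpha}Lg^E_\beta\le w$ everywhere.

If $E\subseteq Y\times Z$ is analytic, then (F1) shows that
$$F(y,x)=\inf_{\beta<\alpha}Lg^{E_y}_\beta(x)$$
is upper semianalytic. The property $\mathcal Q(E_y)$ fails exactly when $F(y,x)>c>w(x)$ for some state $x$ and some rational $c$. This is an analytic condition on $y$, so (F4) applies.

The set $E=\{(\beta,x,r):r<q_\beta(x)\}$ is analytic and has $g^E_\beta=q_\beta$. It therefore has property $\mathcal Q$. Let $E'\supseteq E$ be a Borel set with property $\mathcal Q$, and put $w_\beta=g^{E'}_\beta$. These functions are Borel by Fubini's theorem. ∎

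**Lemma 11.** *Let $\alpha$ be countable and let $w\ge q_\alpha$ be Borel. There are Borel functions $(v_\gamma)_{\gamma\le\alpha}$ with $v_0\ge q_0$, $v_\alpha=w$, and*
$$v_\gamma\ \ge\ \inf_{\beta<\gamma}Lv_\beta\qquad(0<\gamma\le\alpha).\tag{2}$$

*Proof.* We use induction on $\alpha$. For $\alpha=0$, take $v_0=w$. For $\alpha>0$, take the functions $w_\beta$ of Lemma 10. For each $\beta<\alpha$, the induction hypothesis gives a family $(v^\beta_\gamma)_{\gamma\le\beta}$ with $v^\beta_\beta=w_\beta$. Put
$$v_\alpha=w,\qquad v_\gamma=\inf_{\gamma\le\beta<\alpha}v^\beta_\gamma\quad(\gamma<\alpha).$$
These functions are Borel, and $v_0\ge q_0$.

For $0<\gamma\le\beta<\alpha$, monotonicity of $L$ gives
$$v^\beta_\gamma\ \ge\ \inf_{\zeta<\gamma}Lv^\beta_\zeta\ \ge\ \inf_{\zeta<\gamma}Lv_\zeta .$$
Taking the infimum over $\beta$ proves (2) for $\gamma<\alpha$. For $\gamma=\alpha$, it follows from $v_\beta\le w_\beta$ and Lemma 10. ∎

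**Proof of Theorem 1(a).** Apply Lemma 11 with $\alpha=\theta$ and $w=\mathbf 1_{X\setminus\mathsf{Init}}$. Multiplying every $v_\gamma$ by $q_0$ preserves (2). So we may assume that $v_0=q_0$ and that all $v_\gamma$ vanish on $\mathsf{Goal}$.

*The invariant.* Let $v=\inf_{\gamma\le\theta}v_\gamma$ and $I=\{v=0\}$. This is a Borel set containing $\mathsf{Init}$. We have $Lv\le q_0=v_0$, and (2) gives $Lv\le v_\gamma$ for $\gamma>0$. Hence $Lv\le v$. It follows that $P(I\mid x,b)=1$ for all $x\in I\setminus\mathsf{Goal}$ and all $b$.

*Lowering the counter.* Choose numbers $\delta_\gamma>0$, for $\gamma\le\theta$, with sum at most $1/4$. Put
$$s_\gamma=\sum_{\beta\le\gamma}\delta_\beta,\qquad g_\gamma=v_\gamma+s_\gamma .$$
Fix $\gamma>0$. By (2), the analytic sets $\{Lv_\beta>v_\gamma+\delta_\gamma\}$, for $\beta<\gamma$, have empty intersection. Use (F3) to enlarge them to Borel sets with empty intersection. Let $u(x,\gamma)$ be the least $\beta<\gamma$ whose enlarged set omits $x$. This map is Borel. For $x\notin\mathsf{Goal}$, $\beta=u(x,\gamma)$ and every $b$,
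$$P_bg_\beta(x)\ \le\ v_\gamma(x)+\delta_\gamma+s_\beta\ \le\ g_\gamma(x).\tag{3}$$

*Resetting the counter.* For $x\in I\setminus\mathsf{Goal}$, let $\gamma(x)$ be the least $\gamma$ with $v_\gamma(x)\le1/4$. It exists because $v(x)=0$, and it is positive because $v_0(x)=1$. Put $u(x,0)=u(x,\gamma(x))$ for these states, and $u(x,0)=0$ for all others. For $x\in I\setminus\mathsf{Goal}$ and $\beta=u(x,0)$, inequality (3) gives
$$P_bg_\beta(x)\ \le\ g_{\gamma(x)}(x)\ \le\ \tfrac12\ \le\ g_0(x)-\tfrac12 .\tag{4}$$

Finally, take $\kappa=\theta+1$ and $\varphi_\gamma\equiv1$. Let $V_\gamma=2g_\gamma$ on $I$ and $V_\gamma=\infty$ off $I$. Invariance of $I$, together with (3) and (4), gives (D). This certificate has $\mathsf{Inv}=I\supseteq\mathsf{Init}$. ∎

**Proof of Theorem 1(b).** Add a fresh non-goal state that moves according to $\mu$ under every action and has no incoming transitions. Apply (a) with $\mathsf{Init}$ consisting of this state. At this state, (D) gives $\int V_\beta\,d\mu<\infty$ for some $\beta$. Restrict the certificate to $X$. ∎

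### A.4 Games

**Soundness.** Start the counter at the least $\alpha$ with $V_\alpha(x_0)<\infty$, or at $0$ if there is none. Update it by $u$, and play $f(x_t,\alpha_t)$. This defines a Borel strategy, which is memoryless at height $1$. The argument of Appendix A.1 applies without change.

**Completeness.** Let $\pi$ win from $\mu$. Apply Theorem 1(b) to the induced MDP on $X^+$. If the game is bounded, this MDP is also bounded, and we apply Theorem 2(a) instead. We obtain a certificate $(\kappa,W,u',\varphi)$ on $X^+$, with $\kappa=1$ in the bounded case.

*Forgetting the history.* Define
$$W^*_\alpha(x)=\inf\{W_\alpha(h):\mathrm{last}(h)=x\}.$$
This function is lower semianalytic by (F1). For $\mu$-almost every $x$, it is finite for some $\alpha$. Choose $\delta_\alpha>0$, for $\alpha<\kappa$, with sum at most $1/4$, and let $s_\alpha=\sum_{\beta\le\alpha}\delta_\beta$.

When $r=W^*_\alpha(x)$ is finite, select a history $h(x,\alpha)$ that ends in $x$ and satisfies
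$$W_\alpha(h(x,\alpha))\le r+\eta,\qquad\text{where }\ \eta=\min\{\delta_\alpha,\ \varphi_\alpha(r+1)/2\}.$$
This can be done universally measurably: use the $1/k$-selector of (F1) on the set where $k$ is least with $1/k\le\eta$. When $r=\infty$, let $h(x,\alpha)$ be the one-element history $x$. Put
$$f^*(x,\alpha)=\pi(h(x,\alpha)),\qquad u^*(x,\alpha)=u'(h(x,\alpha),\alpha).$$

Let $x\notin\mathsf{Goal}$ and $r<\infty$. Write $h=h(x,\alpha)$ and $\beta=u^*(x,\alpha)$, and let $C$ be the charge at $(h,\alpha)$. Since $W^*_\beta(y)\le W_\beta(hy)$, every $b$ satisfies
$$\int\big(W^*_\beta+s_\beta\big)\,dP(\cdot\mid x,f^*(x,\alpha),b)\ \le\ r+\eta-C+s_\beta .$$
We bound the right side in three cases.

- If $\beta<\alpha$, it is at most $r+s_\alpha$, because $\eta+s_\beta\le s_\alpha$.
- If $\beta=\alpha$, it is at most $r+s_\alpha-\varphi_\alpha(r+1)/2$, because $C\ge\varphi_\alpha(r+1)$.
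- If $\beta>\alpha$, it is at most $r+s_\alpha-1/2$, because $C=1$ and $\eta+s_\beta\le1/2$.

Hence $V^*_\alpha=2(W^*_\alpha+s_\alpha)$ satisfies (D), with the maps $f^*,u^*$ and the functions $z\mapsto\varphi_\alpha(z+1)$. So far we have used no assumption on $B$.

*Making the certificate Borel.* Let $b_1,b_2,\dots$ list all of $B$ if $B$ is countable, and a dense subset of $B$ otherwise, with repetitions allowed. On $Z=X\times\kappa$, let $Q$ be the following universally measurable kernel. From $(x,\alpha)$, it picks $j$ with probability $2^{-j}$, samples $y\sim P(\cdot\mid x,f^*(x,\alpha),b_j)$, and moves to $(y,u^*(x,\alpha))$.

Let $m_0$ be the product of $\mu$ with a distribution of full support on $\kappa$. Put
$$m=\sum_{n\ge0}2^{-n-1}m_0Q^n ,$$
so that $m_0\le2m$ and $mQ\le2m$.

By universal measurability, $V^*,f^*,u^*$ agree with Borel maps $V,f,u$ on a Borel set $Z_0$ with $m(Z_0)=1$. On $Z_0$, the kernel $Q$ is Borel. Define
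$$Z_{k+1}=\{z\in Z_k:Q(z,Z_k)=1\},\qquad Z_\infty=\bigcap_kZ_k .$$
These sets are Borel. They have full $m$-measure, by induction and $mQ\le2m$. Moreover, $Q(z,Z_\infty)=1$ for every $z\in Z_\infty$.

So from any $z\in Z_\infty$, when the controller plays $f(z)$, the next state and counter lie in $Z_\infty$ almost surely under every $b_j$. The same then holds under every $b\in B$, by continuity in the bounded case.

Redefine $V=\infty$ outside $Z_\infty$. On $Z_\infty$, both sides of (D) have the same values for $(V,f,u)$ as for $(V^*,f^*,u^*)$. Outside $Z_\infty$, the condition is vacuous. Since $m_0(Z_\infty)=1$, we have $\mu(\mathsf{Inv})=1$. This is a Borel game certificate of height $\kappa$, which proves Theorem 4. ∎
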